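\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\gb}{\bar g}
\newcommand{\mass}{\mathfrak m}
\newcommand{\Lie}{\mathcal L}
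\newcommand{\En}{\mathcal E}
\newcommand{\Ho}{\mathcal H}
\newcommand{\No}{\mathcal N}

\begin{document}

\title[A mass gap in the open hemisphere]{A mass gap for scalar curvature rigidity in the open hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every spherical cap smaller than a hemisphere is isolated among the compact oriented manifolds with the same boundary metric and no smaller scalar and mean curvature: such a manifold is either the cap, or its mass exceeds a positive constant. There is no restriction on the dimension or the topology, and the bound on the radius is sharp. It follows that rigidity in the sense of Min-Oo holds for all subdomains of the cap with small boundary area, whatever their diameter, and for all manifolds which are $C^0$-close to the cap outside a region with small boundary area.
\end{abstract}

\maketitle

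\section{Introduction}

By the positive mass theorem, a Euclidean ball is determined by its boundary geometry among manifolds of non-negative scalar curvature. Min-Oo \cite{MinOo} proposed a spherical counterpart:

\begin{conjecture}
A compact connected Riemannian $n$-manifold with $\Scal\ge n(n-1)$, whose boundary is a totally geodesic unit sphere, is a round hemisphere.
\end{conjecture}

Brendle, Marques and Neves \cite{BMN} disproved this for all $n\geq3$. Some of their examples are round near the equator, so rigidity also fails for all caps which are close enough to the hemisphere. What remains true has been studied in three directions. The first is conformal: Hang and Wang \cite{HW1,HW2} proved rigidity within the standard conformal class, and Spiegel \cite{Spiegel} extended this to locally conformally flat manifolds with umbilic boundary; see also \cite{BCE}. The second is perturbative. It was initiated by Brendle and Marques \cite{BM} and continued in \cite{CMT}, and Gong and Wei recently reached the optimal radius:

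\begin{theorem}[\cite{GW}]\label{Thm:GW}
Let $g$ be a metric on a cap of radius $\rho<\frac\pi2$ with $\Scal(g)\ge n(n-1)$, which induces the standard boundary metric and has at least the standard mean curvature. If $g$ is sufficiently $C^{2,\alpha}$-close to the round metric, then it is round.
\end{theorem}

The third direction allows arbitrary manifolds, at the price of a very small radius:

\begin{theorem}[Zhang and Zhao \cite{ZZ}]\label{Thm:ZZ}
There is $\rho(n)>0$ such that every compact connected oriented manifold with $\Scal\geq n(n-1)$, which has the boundary metric and at least the mean curvature of a cap of radius $\rho\le\rho(n)$, is that cap.
\end{theorem}

Further recent work on caps can be found in \cite{Caps1,Caps2}. In this paper we prove a theorem which combines the optimal radius of Theorem \ref{Thm:GW} with the arbitrary manifolds of Theorem \ref{Thm:ZZ}, and which contains both.

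To state it, we need some definitions. Let $n\geq3$, let $\gb$ be the round metric on $S^n$ and let $D_\rho$ be an open cap of radius $\rho$. A \emph{domain} is a non-empty open set $\Omega\subseteq D_\rho$ with smooth boundary and connected complement; $\Omega$ itself may be disconnected. A \emph{fill-in} of $\Omega$ is a compact oriented Riemannian manifold $(M,g)$ without closed components, together with an orientation-preserving isometry $\del M\to\del\Omega$, such that
\begin{enumerate}[(i)]
\item $\Scal(g)\ge n(n-1)$,
\item $H_{\del M}\ge H_{\del\Omega}$, where Euclidean balls have positive mean curvature.
\end{enumerate}
It is \emph{standard} if the boundary isometry extends to an isometry $M\to\overline\Omega$.

Let $X=M\cup(S^n\setminus\Omega)$, and let $u$ be the suitably normalised Green's function of $-\frac{4(n-1)}{n-2}\Delta+n(n-1)$ on $X$ with pole opposite to the centre of $D_\rho$. The \emph{mass} $\mass(M)$ is half the ADM mass of $u^{\frac4{n-2}}g$; see Section \ref{Sec:Mass}. It is non-negative, and it vanishes only for the standard fill-in. Our main result is that it cannot be small and positive:

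\begin{theorema}\label{Thm:A}
Let $n\geq3$ and $0<\rho<\frac\pi2$. There is $\varepsilon=\varepsilon(n,\rho)>0$ such that every fill-in $M$ of a domain $\Omega\subseteq D_\rho$ is either standard or satisfies $\mass(M)\ge\varepsilon$.
\end{theorema}

Small mass is a weak condition, as it does not bound the curvature, diameter, volume or topology of $M$. It is automatic in the two situations below.

\begin{theorema}\label{Thm:B}
Let $n\geq3$ and $0<\rho<\frac\pi2$. There is $\varepsilon>0$ such that every fill-in of a domain $\Omega\subseteq D_\rho$ with $|\del\Omega|<\varepsilon$ is standard.
\end{theorema}

For a single small ball this is Theorem \ref{Thm:ZZ}. But $\Omega$ may also be a thin tube around any compact arc in an open hemisphere, or a union of many small balls scattered through $D_\rho$, which the fill-in is free to connect with each other.

\begin{theorema}\label{Thm:C}
Let $n\geq3$ and $0<\rho<\frac\pi2$. There is $\varepsilon>0$ with the following property. Let $(M,g)$ be a fill-in of $D_\rho$. Assume that there are an open set $O\Subset D_\rho$ with smooth boundary, $|\del O|<\varepsilon$, and an embedding $s\colon\overline{D_\rho}\setminus O\to M$ which extends the boundary identification and satisfies $|s^*g-\gb|\le\varepsilon$. Then $M$ is standard.
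\end{theorema}

Nothing is assumed about the part of $M$ which replaces $O$. The case $O=\emptyset$ contains Theorem \ref{Thm:GW}.

\begin{remark}
The bound $\rho<\frac\pi2$ is optimal in Theorems \ref{Thm:A} and \ref{Thm:C}, because the hemisphere has non-standard fill-ins arbitrarily $C^\infty$-close to it \cite[Theorem 4 and its proof]{BMN}. For $\rho$ near $\frac\pi2$, both alternatives in Theorem \ref{Thm:A} occur. Our constant $\varepsilon$ comes from a compactness argument and is not explicit. We do not determine the largest cap all of whose fill-ins are standard.
\end{remark}

The proof is by contradiction. A fill-in of small mass $m$ is, after a conformal change, a perturbation of the sphere of size $\sqrt m$ in $H^1$, outside a set of holes of capacity $O(m)$. The coordinates come from minimal graphs, an idea of Wang and Zhang \cite{WZ} which is also used in \cite{ZZ}, and the removal of small sets goes back to Dong and Song \cite{DS}. The holes contribute to the scalar curvature at the same order $m$ as the second variation. For a very small cap such terms can be absorbed, as in \cite{ZZ}. For a large cap their sign is needed, and it is needed locally, although different holes may be joined inside $M$. Establishing this sign is the main new step. It can be seen as a second-order version of Gromov's theorem on $C^0$-limits of lower scalar curvature bounds \cite{Gromov14}. The argument then ends with the positivity of the second variation, which is due to Gong and Wei \cite{GW}.

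The paper is organised in the following way. In Section \ref{Sec:Mass}, we discuss the mass and deduce Theorems \ref{Thm:B} and \ref{Thm:C} from Theorem \ref{Thm:A}. In Section \ref{Sec:Spectral}, we derive a spectral inequality from Gromov's cube inequality. The coordinates are constructed in Section \ref{Sec:Chart}, and Section \ref{Sec:Limit} contains the local sign and the proof of Theorem \ref{Thm:A}. For non-spin manifolds, we rely on the recent proofs of the positive mass theorem and the cube inequality in all dimensions.

\section{The mass}\label{Sec:Mass}

We write $a=\frac{4(n-1)}{n-2}$, $p=\frac{n+2}{n-2}$ and $R_0=n(n-1)$. By stereographic projection, $S^n=\R^n\cup\{\infty\}$ and
\[
\gb=e^{-2\omega_0}g_{\R^n}=U_0^{\frac4{n-2}}g_{\R^n},\qquad e^{\omega_0}=\tfrac12(1+|x|^2),\qquad u_0\coloneqq U_0^{-1}.
\]
Then $D_\rho$ is the Euclidean ball $B_{r_0}$, where $r_0=\tan\frac\rho2<1$. We fix radii $r_0<r_1<r_2<r_3<1$. Define $R_1$ and $R_2$ by
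\[
\Scal(\gb+tk)=R_0+tR_1(k)+t^2R_2(k)+O(t^3).
\]
The operator $R_1$ annihilates Lie derivatives $\Lie_\xi\gb$. Its adjoint annihilates the first eigenfunctions of $S^n$, in particular $V=(1-|x|^2)/(1+|x|^2)$. Integrals on $\R^n$ are taken with respect to $dx$ unless another measure is shown. The letter $C_n$ denotes constants which depend only on $n$.

\subsection{The Green's function}

\begin{definition}
A \emph{triple} $(X,g,P)$ consists of a closed connected oriented manifold with a continuous, piecewise smooth metric, and a bounded function $P\geq0$. We require that a part of $X$ is identified with $(\{|x|\ge3\}\cup\{\infty\},\gb)$ and that $P=R_0$ there. If these conditions hold on $\{|x|\ge t\}$, we put $X_t=X\setminus(\{|x|>t\}\cup\{\infty\})$.
\end{definition}

Since $-a\Delta_{\gb}u_0+R_0u_0=0$ on $\R^n$, the functional
\begin{multline*}
\En(v)=\int_{X_t}(a|dv|^2+Pv^2)\,dV_g-a\int_{\del B_t}(2v-u_0)\,\del_\nu u_0\,dA_{\gb}\\
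+\int_{|x|>t}\big(a|d(v-u_0)|^2+R_0(v-u_0)^2\big)\,dV_{\gb}
\end{multline*}
does not depend on $t$. Its minimiser $u$ is the positive solution of $-a\Delta u+Pu=0$ on $X\setminus\{\infty\}$ for which $u-u_0$ is smooth at $\infty$. The function $U_0u$ is harmonic for the Euclidean metric near $\infty$, and we define the \emph{mass} $\mass=\mass(X,g,P)$ by
\[
U_0u=1+\mass|x|^{2-n}+O(|x|^{1-n}).
\]
Integrating by parts and letting $t\to\infty$, we find, with $b_n=4(n-1)|S^{n-1}|$,
\begin{equation}\label{Eq:Energy}
\En(u)=-b_n\mass,\qquad \En(v)-\En(u)=\int_X\big(a|d(v-u)|^2+P(v-u)^2\big)\,dV_g.
\end{equation}
Hence the mass is continuous under uniform convergence of $g$ and $P$. For a fill-in, $\mass(M)$ is the mass of $(M\cup(S^n\setminus\Omega),g,R_0)$.

\subsection{The case of zero mass}

We use two forms of the positive mass theorem.
\begin{enumerate}[(a)]
\item Let an asymptotically flat manifold have a corner along a closed hypersurface, with $\Scal\geq0$ on both sides and inner mean curvature at least the outer one. Then its mass is non-negative, and zero only for $\R^n$ \cite{Miao,MS}.
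\item Let a compact connected oriented manifold with $\Scal\geq0$ be bounded by a round sphere with $H>0$. Then $\int H$ is at most its value for the Euclidean ball with the same boundary \cite{ShiTam}.
\end{enumerate}
The cited proofs reduce these statements to the smooth positive mass theorem, which holds in all dimensions by \cite{BW}; see also \cite{KWW} and \cite[Section 2]{ZZ}.

\begin{proposition}\label{Prop:Zero}
Every fill-in has $\mass(M)\geq0$, and equality implies that it is standard.
\end{proposition}

\begin{proof}
The metric $\hat g=u^{\frac4{n-2}}g$ has ADM mass $2\mass(M)$ and scalar curvature $u^{-\frac4{n-2}}(\Scal(g)-R_0)\geq0$. The normal derivatives of $u$ match along $\del M$, so the inequality between the mean curvatures is preserved and (a) applies.

If $\mass(M)=0$, then $\hat g$ is Euclidean. Liouville's theorem gives $U_0u=1$ near $\infty$. Thus $U=u^{-1}$ is a solution of $-a\Delta U=R_0U^p$ on $\R^n$ which, after a rigid motion, equals $U_0$ near infinity. By unique continuation, $U=U_0$. We obtain an isometry $X\to S^n$ which is the identity near $\infty$, and hence on the connected set $S^n\setminus\Omega$.
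\end{proof}

\subsection{An upper bound for the mass}

\begin{lemma}\label{Lem:Upper}
Let $(X,g,P)$ be a triple and let $\chi\colon\R^n\to[0,1]$ be Lipschitz. Let $s$ be a locally bi-Lipschitz embedding of a neighbourhood of $\supp\chi$ into $X$. Assume that $\chi=1$ and $s$ is the identity for $|x|\geq3$, that $\gamma=s^*g$ satisfies $|\gamma-\gb|\le\frac12$, and that $P\circ s\ge R_0-\delta$ with $\delta\geq0$. Then $h=\chi(\gamma-\gb)$ satisfies
\[
b_n\mass\le\int u_0^2\,R_1(h)\,dV_{\gb}+C_n\big(\|h\|_{L^2}^2+\|\nabla\chi\|_{L^1}+|\{\chi<1\}|+\delta\big),
\]
where the first term is understood in the sense of distributions.
\end{lemma}

\begin{proof}
Comparison with a function vanishing on $X_3$ gives $\En(u)\le C_n$. This bounds $\psi=u-u_0$ in $H^1(\{|x|>3\},\gb)$. By interior estimates and the maximum principle, $0<u\le C_n$ on $X_4$.

Let $e_\gamma(v)=(a|dv|_\gamma^2+R_0v^2)\,dV_\gamma$, and denote its polarisation by the same letter. On $B_4\cap\supp\chi$, Young's inequality gives
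\[
e_\gamma(u)\ge e_\gamma(u_0)+2e_{\gb}(u_0,\psi)-C_n|\gamma-\gb|^2dx.
\]
We multiply by $\chi$ and integrate over $B_4$. After an integration by parts, the second term yields $2a\int_{\del B_4}\psi\,\del_\nu u_0$ with an error of at most $C_n\|\nabla\chi\|_{L^1}$. The rest of $X$ contributes non-negatively to $\En(u)$, so
\[
\En(u)\ge\int_{B_4}\big(\chi e_\gamma(u_0)-e_{\gb}(u_0)\big)-C_n\Big(\int\chi|\gamma-\gb|^2+\|\nabla\chi\|_{L^1}+\delta\Big).
\]
The total scalar curvature is stationary at the flat metric $u_0^{\frac4{n-2}}\gb$. Therefore the first variation of $\int e_{\gb}(u_0)$ in the direction $h$ is $-\int u_0^2R_1(h)\,dV_{\gb}$. As $\int\chi|\gamma-\gb|^2\le C_n(\|h\|_{L^2}^2+|\{\chi<1\}|)$, the claim follows from \eqref{Eq:Energy}.
\end{proof}

\begin{proof}[Proof (Theorems \ref{Thm:B} and \ref{Thm:C}, assuming Theorem \ref{Thm:A})]
For Theorem \ref{Thm:B}, let $O=\Omega$ and let $s$ be the identity. In both cases, take a cut-off function $\chi$ which vanishes near $\overline O$ and equals $1$ outside a thin neighbourhood of $\overline O$. By the isoperimetric inequality, we can arrange $\|\nabla\chi\|_{L^1}+|\{\chi<1\}|\le C_n\varepsilon$. Also $|h|\le\varepsilon$, so Lemma \ref{Lem:Upper} gives $\mass(M)\le C_n\varepsilon$. For small $\varepsilon$, Theorem \ref{Thm:A} applies.
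\end{proof}

\section{A spectral inequality}\label{Sec:Spectral}

We need the following weak form of Gromov's cube inequality \cite{Gromov}. The inequality was proved for spin manifolds in \cite{WXY} and in general in \cite{BZ}; see also \cite{Bi}.

\begin{theorem}\label{Thm:Cube}
Let $Q$ be a compact oriented Riemannian $d$-manifold with $\Scal\ge\delta>0$. Let $(Q,\del Q)\to([-D,D]^d,\del[-D,D]^d)$ be a map of non-zero degree with $1$-Lipschitz components. Then $D\le C_d\,\delta^{-1/2}$.
\end{theorem}

\begin{corollary}\label{Cor:Torus}
If a closed connected oriented $n$-manifold has a map of non-zero degree to the torus $T^n$, then the lowest eigenvalue of $-4\Delta+\Scal$ is non-positive for every metric.
\end{corollary}

\begin{proof}
Otherwise the conformal Laplacian is positive, since $a>4$, and there is a metric with $\Scal>0$. On the covering induced by $\R^n\to T^n$, this contradicts Theorem \ref{Thm:Cube}.
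\end{proof}

We also recall an identity of Schoen and Yau \cite{SY}. Let $\alpha$ be a closed one-form on a Riemannian manifold with metric $g$, and put
\[
W=(1+|\alpha|^2)^{1/2},\qquad H=\dv(\alpha/W),\qquad g'=g+\alpha\otimes\alpha .
\]
Locally, $g'$ is the metric on the graph of a primitive of $\alpha$, and $A=\nabla\alpha/W$ is the second fundamental form of this graph. The Gauss equation and the Jacobi equation for vertical translations give
\begin{equation}\label{Eq:Graph}
\Scal(g')-2W\Delta_{g'}W^{-1}=\Scal(g)+|A|_{g'}^2+H^2+2W^{-1}\langle\alpha,dH\rangle_g.
\end{equation}
The left-hand side is the scalar curvature of the warped product $g'+W^{-2}d\theta^2$.

The next proposition will be our tool for localisation. Its potential consists of one of Gromov's $\mu$-bubble terms \cite{Gromov} for each coordinate. On $\R^n$ with $Y=\kappa(x-z)$ it is sharp, and the ground state is a Gaussian centred at $z$. It is essential that the potential grows only linearly in $dY$.

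\begin{proposition}\label{Prop:Spectral}
Let $(N^n,g)$ be smooth, connected and oriented, and assume that the complement of a compact set is the exterior of a ball in Euclidean space. Let $Y\colon N\to\R^n$ be smooth and equal to $\kappa(x-z)$ near infinity, where $\kappa>0$ and $z\in\R^n$. Then the lowest eigenvalue of
\[
-4\Delta+\Scal(g)+|Y|^2-2\sum_{i=1}^n|dY_i|
\]
is non-positive.
\end{proposition}

\begin{proof}
The spectrum is discrete, as the potential tends to infinity. Suppose that it is positive. We may assume $z=0$, and we proceed in three steps.

\emph{Step 1:} After smoothing the potential, we find $\delta>0$ and a smooth $\phi>0$ with
\[
\Scal(g)-4\phi^{-1}\Delta\phi+\textstyle\sum_i(Y_i^2-2|dY_i|)\ge(2n+2)\delta .
\]
Choose $\ell_0$ such that $g$ is Euclidean and $Y=\kappa x$ where $\max_j|x_j|\ge\ell_0$. Positive solutions of $2w'=w^2+\delta$ blow up in bounded time. Hence there is $\ell>\ell_0$ with the following property: for every $K>0$ there is a smooth odd function $w$ on $\R$ with $w=0$ on $[0,\ell_0]$, $0\le2w'\le w^2+\delta$, and $w\ge K$ on $[\ell,\infty)$. For each such $w$, the function $h_i=Y_i+w(x_i)$, which equals $Y_i$ on the compact core, satisfies
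\begin{equation}\label{Eq:hi}
h_i^2-2|dh_i|\ge Y_i^2-2|dY_i|-\delta .
\end{equation}

Let $Q\subseteq N$ be the region bounded by the cube $\max_j|x_j|=\ell+1$. Identifying opposite faces of the cube $\max_j|x_j|=\ell+3$, we obtain a closed manifold $\bar N\supseteq Q$. Extend $\phi|_Q$ to a positive function on $\bar N$. Over $Q$, the metric $g+\phi^{4/k}g_{T^k}$ on $Z_0=\bar N\times T^k$ has scalar curvature
$\Scal(g)-4\phi^{-1}\Delta\phi-\frac4k|d\log\phi|^2$. We fix $k$ so large that
\begin{equation}\label{Eq:Z0}
\Scal(Z_0)+\textstyle\sum_i(Y_i^2-2|dY_i|)\ge(2n+1)\delta\qquad\text{over }Q.
\end{equation}

\emph{Step 2:} Let $D>0$. We construct functions $v_i$ on $\bar N$ and warped products $Z_i=Z_{i-1}\times S^1$ for $i=1,\dots,n$. Take $h_i$ as above where $|x_i|\le\ell+2$, and extend it smoothly to $\bar N$. For $\tau>0$, the equation
\[
\dv(dv/W)=\tau v-h_i,\qquad W=(1+|dv|^2)^{1/2},
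\]
has a unique smooth solution $v_i$ on the closed manifold $Z_{i-1}$, see \cite{SY}. By uniqueness, $v_i$ is a function on $\bar N$.

On the slab $\ell<x_i<\ell+2$, the graph of $\beta=-(x_i-\ell)^{-1}(\ell+2-x_i)^{-1}$ has mean curvature bounded by a constant $C$ which depends only on $Z_{i-1}$. At a minimum of $v_i-\beta$ we therefore have $\tau v_i\ge K-C$. Since $\beta$ is maximal at $x_i=\ell+1$, the same bound holds there. The opposite slab is treated alike. We choose $K=C+1$, and then $\tau$ with $\tau D\le1$ and $2\tau D\sup|h_i|\le\delta$. This gives
\begin{equation}\label{Eq:Faces}
\pm v_i\ge D\quad\text{where }x_i=\pm(\ell+1).
\end{equation}
Define $Z_i$ by adding $dv_i^2+W^{-2}d\theta^2$ to the metric of $Z_{i-1}$. These steps only decrease the norms of one-forms on $\bar N$. Hence \eqref{Eq:Graph} and \eqref{Eq:hi} give, over $Q\cap\{|v_i|\le D\}$,
\[
\Scal(Z_i)\ge\Scal(Z_{i-1})+(\tau v_i-h_i)^2-2|dh_i|_g\ge\Scal(Z_{i-1})+Y_i^2-2|dY_i|_g-2\delta .
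\]

\emph{Step 3:} By \eqref{Eq:Z0}, we have $\Scal(Z_n)\ge\delta$ over $Q\cap\{\max_i|v_i|\le D\}$. Unwrap all circles. The functions $v_i$ and small multiples of the angular coordinates are $1$-Lipschitz, and they define a proper map $Q\times\R^{k+n}\to\R^{2n+k}$. By \eqref{Eq:Faces}, it has degree $\pm1$ over $(-D,D)^{2n+k}$. Restrict it to a compact smooth neighbourhood of the preimage of $[-\frac D2,\frac D2]^{2n+k}$ on which $\Scal\ge\delta$, and retract onto that cube. As $k$ and $\delta$ do not depend on $D$, this contradicts Theorem \ref{Thm:Cube} for large $D$.
\end{proof}

\section{Construction of a chart}\label{Sec:Chart}

From now on we consider a sequence of fill-ins, of possibly different domains in $D_\rho$, whose masses are positive and tend to zero. We suppress the index, and $m$ denotes a sequence of positive numbers tending to zero. A large constant $L\geq2$ and a small constant $\eta>0$ are fixed in terms of $n$ and $\rho$ by the absorption arguments below. Constants in $O(\cdot)$ may depend on them, but the constants $C_n$ do not.

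We begin with logarithmic cut-off functions for sets of small Newtonian capacity.

\begin{lemma}\label{Lem:Cutoff}
Let $K\subseteq\overline{B_1}$ be compact with $\capa(K)=O(m)$. There are an open set $G$ with $\overline G\cap K=\emptyset$ and a smooth function $\chi\colon\R^n\to[0,1]$ with $\supp\chi\subseteq G$ such that, with $\Ho=\{\chi<1\}$:
\begin{enumerate}[(i)]
\item $\Ho$ lies within distance $o(1)$ of $K$, and $\capa(\overline\Ho)+\|\nabla\chi\|_{L^2}^2=O(m)$,
\item $|\Ho|+\|\nabla\chi\|_{L^1}=o(m)$,
\item for all $f\in H^1(G)$,
\[
\int|\nabla\chi|^2f^2\le\frac{C_n}{L^2}\int_G|\nabla f|^2,\qquad\int_{\Ho\cap\supp\chi}f^2\le o(1)\int_G|\nabla f|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is empty, take $\chi=1$. Otherwise let $\zeta$ be the capacitary potential of a thin smooth neighbourhood of $K$, so that $\int|\nabla\zeta|^2=O(m)$. Put $G=\{\zeta<\frac12\}$. Let $\chi$ be a fixed smooth function of $-L^{-1}\log\zeta$ which is $0$ for $\zeta\ge e^{-L}$ and $1$ for $\zeta\le e^{-2L}$. Since $\zeta$ is the Newtonian potential of a measure of total mass $O(m)$, (i) follows. The Sobolev inequality gives $|\Ho|=O(m^{\frac n{n-2}})$, and hence (ii).

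The vector field $(\zeta^{-1}-2)\nabla\zeta$ vanishes on $\del G$ and has divergence $-|\nabla\log\zeta|^2$ in $G$. Integration by parts against $f^2$ gives
\[
\int_G|\nabla\log\zeta|^2f^2\le4\int_G|\nabla f|^2,
\]
and thus the first inequality in (iii). It also bounds the Dirichlet energy of $\min\{1,(2-4\zeta)_+\}f$ by $C_n\int_G|\nabla f|^2$. This function equals $f$ on $\supp\chi$, so the inequalities of Sobolev and H\"older give the second one.
\end{proof}

\begin{proposition}\label{Prop:Chart}
For each fill-in $M$ of sufficiently small mass in our sequence, there is a smooth triple $(X,g,P)$ of mass $m\in(0,2\mass(M)]$, together with a compact set $K\subseteq B_{r_3}$ and an open embedding $s\colon S^n\setminus K\to X$, such that, with $\gamma=s^*g$:
\begin{enumerate}[(i)]
\item $\Scal(g)\ge P\geq0$ on $X$, and $P\circ s\ge R_0-2m^2$,
\item for $|x|\ge r_3$, the map $s$ is the identity, $\gamma=\gb$ and $P=R_0$,
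\item $|\gamma-\gb|\le C_n\eta$ and $\|\gamma-\gb\|^2_{H^1(\R^n\setminus K)}+\capa(K)=O(m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first smooth the corner, then find almost Euclidean coordinates for $u^{\frac4{n-2}}g$, and finally choose a new conformal factor.

\emph{Step 1: Smoothing.} A small conformal change which fixes the boundary metric makes the inequality between the mean curvatures strict. By \cite[Theorem 5]{BMN} and its proof, the metric on $X=M\cup(S^n\setminus\Omega)$ is then a uniform limit of smooth metrics which equal $\gb$ near $S^n\setminus\Omega$ and have $\Scal\ge R_0-\delta$, with $\delta\to0$. Let $g$ be one of them. Choose a smooth $P$ with $R_0-\delta\le P\le\min\{R_0,\Scal(g)\}$ and $P=R_0$ on $S^n\setminus\Omega$. By continuity, we can arrange that the mass $m$ of this triple lies in $(0,2\mass(M)]$ and that $\delta\le m^2$. With $\hat g=u^{\frac4{n-2}}g$ and $U=u^{-1}$, we have
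\begin{equation}\label{Eq:U}
\Scal(\hat g)\geq0,\qquad-a\Delta_{\hat g}U=PU^p.
\end{equation}

Let $v$ solve $-a\Delta v+Pv=0$ on $X_{r_0}$ and equal $u_0$ outside. It takes its maximum over $X_{r_0}$ on the boundary, so $v^{\frac4{n-2}}g$ has $\Scal\geq0$ and a round boundary with $H>0$. Statement (b) gives
\[
\En(v)=a\int_{\del B_{r_0}}u_0(\del_\nu v-\del_\nu u_0)\,dA_{\gb}\le0.
\]
By \eqref{Eq:Energy}, the $H^1$-norm of $u-u_0$ on $(\{|x|>r_0\},\gb)$ is $O(\sqrt m)$. Thus the harmonic function $\varpi=U_0u$ satisfies $\varpi-1=O(\sqrt m)$, with all derivatives, on $\{|x|\ge r\}$ for every $r>r_0$.

\emph{Step 2: Minimal graphs.} Following Lohkamp \cite{Lohkamp}, we compactify. On the annulus $2\le|x|\le3$, interpolate $\varpi$ to $1$ by a fixed cut-off function, and identify opposite faces of the cube $\max_j|x_j|=4$. This gives a closed manifold $(\mathbb T,\tilde g)$ with a map of degree one to $T^n$, and $\tilde g=\hat g$ on $X_2$. Off the annulus, $\Scal(\tilde g)\geq0$. On it, $\Scal(\tilde g)=O(\sqrt m)$, and the integral of $\Scal(\tilde g)$ over it is $O(m)$, because the flux of $\varpi$ is $O(m)$. Let $E\subseteq\mathbb T$ be the connected region $\{|x|\ge r_1\}$.

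Fix $i$. Let $\alpha_0$ be the differential of $x_i$ times a cut-off function which is $0$ on $X_1$ and $1$ outside $X_2$; it is a closed form on $\mathbb T$. There is a smooth form $\alpha=\alpha_0+dv$ with
\[
\dv(\alpha/W)=0,\qquad\int_{\mathbb T}(W-1)\,dV_{\tilde g}=O(1).
\]
To obtain it, solve $\dv(\alpha/W)=\tau v$ and let $\tau\to0$. The solutions minimise $\int(W-1+\frac\tau2v^2)$, and $\tau v$ is bounded by the maximum principle. For such graphs, an area bound gives interior bounds for the oscillation of a local primitive of $\alpha$, and then for all its derivatives \cite[Chapter 14]{Giusti}, \cite{Spruck}. The same estimates show that $\alpha$ and all its derivatives are $O(1)$ on $E$.

Apply Corollary \ref{Cor:Torus} to $g'=\tilde g+\alpha\otimes\alpha$, and write test functions as $W^{-1/2}\psi$. As $dV_{g'}=W\,dV_{\tilde g}$, identity \eqref{Eq:Graph} shows that the form
\[
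\int_{\mathbb T}\Big(4|d\psi|_{g'}^2+\big(\Scal(\tilde g)+|A|_{g'}^2\big)\psi^2\Big)dV_{\tilde g}
\]
has lowest eigenvalue $\lambda\le0$; we have dropped the term $|d\log W|_{g'}^2\psi^2$. Let $\psi>0$ be the eigenfunction with mean value $1$ on $E$, and put $I=\int|d\psi|_{g'}^2dV_{\tilde g}$. By the Poincar\'e inequality on $E$, the annulus contributes $O(m+\sqrt{mI}+\sqrt m\,I)$ to the form. It follows that
\begin{equation}\label{Eq:Hessian}
|\lambda|+\int_{\mathbb T}\big(|d\psi|_{g'}^2+|A|_{g'}^2\psi^2\big)\,dV_{\tilde g}=O(m).
\end{equation}
In particular $\int_E\big((\psi-1)^2+|\nabla\alpha|^2\big)=O(m)$. So on $E$, the form $\alpha$ is within $O(\sqrt m)$ in $L^2$ of a form with constant coefficients. Integrating along straight closed loops, we see that this form may be taken to be $dx_i$. By elliptic estimates, $\alpha-dx_i$ and $\psi-1$ are $O(\sqrt m)$ in $C^2$ on compact subsets of $\{|x|>r_1\}$.

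Now write $\psi_i$ and $\alpha_i$ for these objects, and fix $r'\in(r_1,r_2)$. The form $\alpha_i$ has a primitive on $X_2$ which is $O(\sqrt m)$-close to $x_i$ for $r'\le|x|\le2$. Interpolating, we obtain a proper map $y\colon X\setminus\{\infty\}\to\R^n$ with $dy_i=\alpha_i$ on $X_{r'}$ and $y=x$ for $|x|\ge r_2$. By the maximum principle, $y(X_1)\subseteq[-2,2]^n$. Let $\Gamma$ be the matrix $\hat g(dy_i,dy_j)$. Define
\[
\vartheta=\min\Big\{1,\Big(\eta^{-1}\big(|\Gamma-\mathrm{Id}|+\textstyle\sum_i|\psi_i-1|\big)-1\Big)_+\Big\}
\]
on $X_{r'}$, and extend it by zero. On $\{\vartheta<1\}$ we have $|\Gamma-\mathrm{Id}|\le2\eta$, so $y$ is a local diffeomorphism there. On $X_{r'}\cap\{\vartheta<1\}$, moreover, the factors $W$ are bounded and $\psi_i\ge\frac12$. Hence \eqref{Eq:Hessian} gives
\begin{equation}\label{Eq:Gamma}
\int_{X_1\cap\{\vartheta<1\}}\big(|d\vartheta|^2+|d\Gamma|^2\big)\,dV_{\hat g}=O(m).
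\end{equation}

\emph{Step 3: Choice of a sheet.} For $x\in\R^n$, let $\vartheta_1(x)\le\vartheta_2(x)$ be the values of $\vartheta$ at the two points of $y^{-1}(x)$ where it is smallest. A value which is missing or exceeds $\frac34$ is replaced by $\frac34$. Since $y$ is proper, $\vartheta_1$ and $\vartheta_2$ are locally the smallest and second smallest of finitely many Lipschitz functions. By the area formula and \eqref{Eq:Gamma}, the compactly supported function $b=\max\{\vartheta_1,\frac34-\vartheta_2\}$ has Dirichlet energy $O(m)$. Hence
\[
K_0=\{b\ge\tfrac14\}\cap\overline{B_{r_2}}
\]
has capacity $O(m)$. Where $b<\frac14$, there is exactly one preimage $s(x)$ with $\vartheta\le\frac12$. For $|x|>r_2$, put $s(x)=x$. These definitions agree where both apply, and they give an open embedding $s$ of $S^n\setminus K_0$ with $s^*\hat g=\Gamma^{-1}$ on $\R^n\setminus K_0$.

Let $\chi_0$ be the cut-off function of Lemma \ref{Lem:Cutoff} for $K_0$. Using $s$, we regard it as a function on $X$ which vanishes outside the chart. By \eqref{Eq:Gamma} and the Poincar\'e inequality,
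\begin{equation}\label{Eq:GammaL2}
\|\chi_0(\Gamma-\mathrm{Id})\|_{L^2(B_1)}=O(\sqrt m).
\end{equation}

\emph{Step 4: The conformal factor.} The function $U$ may be large on parts of $X$, so we replace it by a smaller one. Let $F(x,t)$ be bounded and smooth for $|x|\le1$ and $t\ge\frac12$, such that
\[
F=t^p\ \text{ for }t\le U_0+\eta,\qquad0\le F\le t^p,\qquad0\le\del_tF\le p(U_0+2\eta)^{p-1}.
\]
Consider the problem
\[
-a\Delta_{\hat g}U'=(R_0-\delta)\chi_0^2F(x,U')\ \text{ on }X_{r_3},\qquad U'=U\ \text{ on }\del X_{r_3}.
\]
By \eqref{Eq:U}, $U$ is a supersolution with $U\geq\frac12$, and $\frac12$ is a subsolution. So there is a solution with $\frac12\le U'\le U$.

Let $\tilde U$ be $\chi_0U_0+1-\chi_0$, corrected by $O(\sqrt m)$ in $C^1$ in a collar so as to equal $U$ on the boundary. Put $w=U'-\tilde U$ and $J=\int_{X_{r_3}}|dw|^2dV_{\hat g}$. By Lemma \ref{Lem:Cutoff}(iii),
\[
\int_{B_{r_3}}|\nabla(\chi_0w)|^2\le\big(1+C_n(L^{-1}+\eta)\big)J.
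\]
The equation $-a\Delta U_0=R_0U_0^p$, Lemma \ref{Lem:Cutoff} and \eqref{Eq:GammaL2} give
\begin{align*}
a\int\langle d\tilde U,dw\rangle\,dV_{\hat g}&=R_0\int_{B_{r_3}}U_0^p\,\chi_0w+O(\sqrt{mJ}),\\
(R_0-\delta)\int\chi_0^2F(x,\tilde U)\,w\,dV_{\hat g}&=R_0\int_{B_{r_3}}U_0^p\,\chi_0w+O(\sqrt{mJ}).
\end{align*}
Testing the equation for $U'$ with $w$, we therefore obtain
\[
aJ\le(1+C_n\eta)\,pR_0\int_{B_{r_3}}U_0^{p-1}(\chi_0w)^2+O(\sqrt{mJ}).
\]
The operator $-a\Delta-pR_0U_0^{p-1}$ annihilates $U_0V$, which is positive on $\overline{B_{r_3}}$. Hence there is $c=c(n,r_3)>0$ such that $pR_0\int U_0^{p-1}f^2\le(1-c)a\int|\nabla f|^2$ for all $f\in H^1_0(B_{r_3})$. For large $L$ and small $\eta$, we conclude that $J=O(m)$.

Let $K$ be the union of $\overline{\{\chi_0<1\}}$ and $\{|\chi_0w|\ge\frac\eta2\}$. It has capacity $O(m)$. On $B_{r_3}\setminus K$ we have $|U'-U_0|\le\eta$, so $-a\Delta_{\hat g}U'=(R_0-\delta)U'^{\,p}$ there.

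It remains to join $U'$ smoothly to $U$. Let $\varsigma$ be smooth and convex, with $\varsigma=0$ on $(-\infty,\epsilon]$, $0\le\varsigma'\le1$, and $\varsigma(t)=t-2\epsilon$ for $t\ge3\epsilon$. Put $U''=U-\varsigma(U-U')$ on $X_{r_3}$ and $U''=U$ elsewhere. Then $U''$ is smooth, and on $X_{r_3}$
\[
-\Delta_{\hat g}U''\ge\min\{-\Delta_{\hat g}U,-\Delta_{\hat g}U'\}.
\]
As $\epsilon\to0$, we have $U''\to U'$ uniformly and in $H^1(X_{r_3})$. For small $\epsilon$, replace $g$ by $(U'')^{\frac4{n-2}}\hat g$ and $P$ by $-a(U'')^{-p}\Delta_{\hat g}U''$. The Green's function of the new triple is $1/U''$, so its mass is still $m$. Properties (i) and (ii) follow from \eqref{Eq:U} and the last inequality. Property (iii) follows from \eqref{Eq:Gamma}, \eqref{Eq:GammaL2} and $J=O(m)$.
\end{proof}

\section{Passage to the limit}\label{Sec:Limit}

We keep the objects of Proposition \ref{Prop:Chart}. Let $\chi$, $G$ and $\Ho$ be given by Lemma \ref{Lem:Cutoff} for $K$, and put
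\[
h=\chi(\gamma-\gb).
\]
This is a smooth tensor on $S^n$ with support in $\overline{B_{r_3}}$ and $\|h\|_{H^1}^2=O(m)$.

\subsection{The second variation}

For a compactly supported tensor $k\in H^1$ on $\R^n$, one integration by parts defines $R_2(k)$ as a distribution. It depends continuously on $k$, and if $\supp k\subseteq B_3$, then
\begin{equation}\label{Eq:R2}
|\langle R_2(k),\varphi\rangle|\le C_n\int\Big(|\varphi|\big(|\nabla k|^2+|k|^2\big)+|\nabla\varphi|\,|k|\,|\nabla k|\Big).
\end{equation}
Here functions are identified with distributions by means of $dV_{\gb}$. For a first eigenfunction $V'$ of $S^n$, let $E_{V'}(k)=-\langle R_2(k),V'\rangle$. We use the linear theorem of Gong and Wei:

\begin{theorem}[{\cite[Sections 3 and 4]{GW}}]\label{Thm:Linear}
Let $k$ be smooth, with compact support in $\{V'>0\}$ and $R_1(k)=0$. Then $E_{V'}(k)\geq0$. Equality holds only if $k=\Lie_\xi\gb$ for a smooth vector field $\xi$ with compact support in $\{V'>0\}$.
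\end{theorem}

They prove this for tensors on a cap which preserve the boundary metric and the mean curvature to first order, with $\xi=0$ on the boundary. To get the form above, take a cap containing $\supp k$ in its interior. Then $\xi$ is a Killing field near the boundary, and so it vanishes there.

\begin{corollary}\label{Cor:Linear}
Let $k\in H^1$ have support in $\overline{B_{r_3}}$ and satisfy $R_1(k)=0$. Then $E_V(k)\geq0$. If $E_V(k)=0$, then $k$ is an $H^1$-limit of tensors $\Lie_\xi\gb$ with $\xi\in C_c^\infty(B_1)$.
\end{corollary}

\begin{proof}
Fix $r\in(r_3,1)$, and let $\mathcal A$ be the space of $H^1$-tensors in the kernel of $R_1$ with support in $\overline{B_r}$. Averaging over $SO(n+1)$ against a smooth approximate identity produces smooth approximations in the kernel of $R_1$. So $E_{V'}\geq0$ on $\mathcal A$ for all $V'$ near $V$.

Suppose that $E_V(k)=0$. As $E_{V'}(k)$ is linear in $V'$ and non-negative near $V$, it vanishes for all $V'$. By the Cauchy--Schwarz inequality, the polarisation $E_{V'}(k,k')$ vanishes for all $k'\in\mathcal A$ and all $V'$ near $V$, and hence for all $V'$. Therefore $E_V(\sigma^*k,\sigma'^*k)=0$ for all rotations $\sigma,\sigma'$ near the identity. The smooth approximations of $k$ thus have $E_V=0$, and Theorem \ref{Thm:Linear} applies to them.
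\end{proof}

\subsection{The local inequality}

For $z\in B_2$ and $\kappa\geq1$, put
\[
\Phi^2=\Big(\frac\kappa{2\pi}\Big)^{\frac n2}e^{-\frac\kappa2|x-z|^2},\qquad\Lambda=\kappa+\kappa^2|x-z|^2,\qquad w_z=e^{(n-2)\omega_0}\Phi^2,
\]
and $\nabla_\Phi f=\Phi\nabla(f/\Phi)$. By the spectral gap of the harmonic oscillator and scaling,
\begin{equation}\label{Eq:Gap}
\int\big(|\nabla f|^2+\Lambda f^2\big)\le C_n\int|\nabla_\Phi f|^2\qquad\text{if }\int f\,\Phi=0.
\end{equation}

\begin{proposition}\label{Prop:Local}
For fixed $z$ and $\kappa$,
\[
\langle R_1(h),w_z\rangle\ge-C_n\int\Phi^2\big(\Lambda|h|^2+|x-z|^2|\nabla\chi|^2\big)-o(m).
\]
The same holds, with $h$ defined accordingly, if $s$ and $\chi$ are composed with diffeomorphisms which are supported in $B_3$ and converge smoothly to the identity.
\end{proposition}

\begin{proof}
We only use Lemma \ref{Lem:Cutoff}, Proposition \ref{Prop:Chart}(i), the bound $|\gamma-\gb|\le C_n\eta$, and the fact that all data are standard outside $B_3$. These properties survive the composition.

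\emph{Step 1:} On $X\setminus\{\infty\}$, let
\[
\omega=\omega_0(z)+\chi\big(\omega_0-\omega_0(z)\big),\qquad Y=\kappa\chi\,(x-z),
\]
so that both are constant outside the chart. Proposition \ref{Prop:Spectral}, applied to $e^{2\omega}g$, gives an eigenfunction $\phi>0$ with $\int q(\phi)\le0$, where
\begin{multline*}
q(\phi)=\Big(4|d\phi|^2+4(n-1)\phi\langle d\omega,d\phi\rangle+(n-1)(n-2)|d\omega|^2\phi^2\\
+\big(\Scal(g)+e^{2\omega}|Y|^2-2e^\omega\textstyle\sum_i|dY_i|\big)\phi^2\Big)e^{(n-2)\omega}dV_g .
\end{multline*}
Outside $s(\supp\chi)$ this density is at least $4|d\phi|^2e^{(n-2)\omega}dV_g$. We may therefore discard all of $X\setminus s(G)$.

Let $q_h\,dx$ be the density on $\R^n$ obtained by replacing $g$, $\Scal(g)$, $\omega$, $Y$ with $\gb+h$, $R_0$, $\omega_0$, $\kappa(x-z)$. Since $e^{2\omega_0}\gb$ is Euclidean,
\begin{equation}\label{Eq:q0}
q_0(\phi)=4|\nabla_\Phi\phi|^2+\dv(\phi^2Z),\qquad Z=2(n-1)\nabla\omega_0-2\kappa(x-z).
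\end{equation}
We claim that
\begin{equation}\label{Eq:First}
\Big|\int(q_h-q_0)(\Phi)+\langle R_1(h),w_z\rangle\Big|\le C_n\int\Lambda\Phi^2|h|^2 .
\end{equation}
Indeed, if $R_0$ is replaced by $\Scal(\gb+h)$, then $\int q_h(\Phi)$ becomes the form of Proposition \ref{Prop:Spectral} for the Euclidean metric perturbed by $k=e^{2\omega_0}h$. Its first variation is
\begin{multline*}
\int\Big(-4k(\nabla\Phi,\nabla\Phi)+\Phi^2(\del_i\del_jk_{ij}-\Delta\tr k+\kappa\tr k)\\
+\tfrac12\tr k\,\big(4|\nabla\Phi|^2+(\kappa^2|x-z|^2-2n\kappa)\Phi^2\big)\Big).
\end{multline*}
This vanishes, because $\del_i\del_j\Phi^2=4\del_i\Phi\,\del_j\Phi-\kappa\delta_{ij}\Phi^2$. Taylor's theorem now gives \eqref{Eq:First}.

\emph{Step 2:} Normalise $\phi$ so that $f=\phi-\Phi$ satisfies $\int\chi f\,\Phi=0$, and put
\[
\mathcal D=\int_{\{\chi=1\}}|\nabla_\Phi f|^2+\int_{G\cap\Ho}|\nabla f|^2,\qquad\No=\int_G|\nabla f|^2+\int\Lambda(\chi f)^2 .
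\]
By Lemma \ref{Lem:Cutoff}(iii), we have $\int|\nabla_\Phi(\chi f)|^2\le3\mathcal D+(C_nL^{-2}+o(1))\No$. Applying \eqref{Eq:Gap} to $\chi f$, we obtain for large $L$
\begin{equation}\label{Eq:Coercive}
\No\le C_n\mathcal D.
\end{equation}

\emph{Step 3:} Subtract from $q(\phi)$ the density $\dv(\chi^2\phi^2Z)\,dx$, which has integral zero. We estimate the result separately on $\{\chi=1\}$ and on $G\cap\Ho$.

On $\{\chi=1\}$, by \eqref{Eq:q0} and Proposition \ref{Prop:Chart}(i), the integral is at least
\[
\int_{\{\chi=1\}}\Big(4|\nabla_\Phi f|^2+(q_h-q_0)(\Phi+f)\Big)-O(m^2)(1+\No).
\]
Expand the second summand. The term in $\Phi$ alone is given by \eqref{Eq:First}, up to $O(|\Ho|)=o(m)$. The mixed term is at most $C_n(\int\Lambda\Phi^2|h|^2)^{1/2}\No^{1/2}$ in absolute value, and the term in $f$ alone is at most $C_n\eta\No$.

On $G\cap\Ho$ we have $|d\omega|\le C_n(1+|x-z||\nabla\chi|)$ and $|dY|\le C_n\kappa(1+|\nabla\chi|)$, and both vanish off $\supp\chi$. By Young's inequality, the integral is at least
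\[
C_n^{-1}\int_{G\cap\Ho}|\nabla\phi|^2-\int_{\Ho\cap\supp\chi}\Big(C_n|x-z|^2|\nabla\chi|^2+C(n,\kappa)\big(1+|\nabla\chi|\big)\Big)\phi^2 .
\]
Insert $\phi=\Phi+f$ and use Lemma \ref{Lem:Cutoff}(ii) and (iii), with the Cauchy--Schwarz inequality for the term $|\nabla\chi|f^2$. This gives the lower bound
\[
C_n^{-1}\int_{G\cap\Ho}|\nabla f|^2-C_n\int|x-z|^2\Phi^2|\nabla\chi|^2-\big(C_nL^{-2}+o(1)\big)\No-o(m).
\]

Add the two estimates. For large $L$ and small $\eta$, independently of $\kappa$ and $z$, all terms in $\No$ are absorbed by \eqref{Eq:Coercive}. As $\int q(\phi)\le0$, the proposition follows.
\end{proof}

\subsection{The mass gap}

\begin{proof}[Proof (Theorem \ref{Thm:A})]
If the theorem fails, then by Proposition \ref{Prop:Zero} there is a sequence of fill-ins as in Section \ref{Sec:Chart}. We reach a contradiction in four steps.

\emph{Step 1: The limit.} With $e=\gamma-\gb$, we can write $\Scal(\gamma)-R_0-R_1(e)$ as the divergence of a field of size $O(|e||\nabla e|)$, plus a term $O(|e|^2+|\nabla e|^2)$. Similarly, $R_1(\chi e)-\chi R_1(e)$ is the divergence of a field of size $O(|\nabla\chi||e|)$, plus a term $O(|\nabla\chi|(|e|+|\nabla e|))$. By Proposition \ref{Prop:Chart}(iii) and Lemma \ref{Lem:Cutoff},
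\[
\langle R_1(h),\varphi\rangle=\int\chi\varphi\big(\Scal(\gamma)-R_0\big)\,dV_{\gb}+O(m)\|\varphi\|_{C^1(B_2)}.
\]
For $\varphi=V$, the left-hand side vanishes. The function $\Scal(\gamma)-R_0$ is at least $-2m^2$ and vanishes outside $\overline{B_{r_3}}$, where $V>0$. Hence $\int\chi|\Scal(\gamma)-R_0|=O(m)$, and $R_1(h)/m$ is bounded in the dual of $C^1$. Along a subsequence,
\[
\frac h{\sqrt m}\to k,\qquad\frac{R_1(h)}m\to T,\qquad\frac{|\nabla\chi|^2dx}m\to\mu .
\]
The first limit is weak in $H^1$ and strong in $L^2$, the second is in the sense of distributions, and $\mu$ is a finite measure. Both $k$ and $T$ are supported in $\overline{B_{r_3}}$, and
\begin{equation}\label{Eq:Limit}
R_1(k)=0,\qquad\langle T,V\rangle=0.
\end{equation}
We define
\[
\mathcal S=T+R_2(k).
\]
This distribution is the excess of scalar curvature at order $m$, including the part which is hidden in the holes.

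\emph{Step 2: Changes of the chart.} Let $\xi\in C_c^\infty(B_3)$ be a vector field with flow $\Psi_t$. Compose $s$ and $\chi$ with $\Psi=\Psi_{\sqrt m}$. Then $h$ is replaced by $h^\xi=\Psi^*h+(\chi\circ\Psi)(\Psi^*\gb-\gb)$. As $|\Ho|=o(m)$, we have, in the sense of distributions,
\[
h^\xi=h+\sqrt m\,(\Lie_\xi\gb+\Lie_\xi h)+\tfrac m2\Lie_\xi^2\gb+o(m).
\]
So $\mu$ is unchanged, and the other limits become
\[
k^\xi=k+\Lie_\xi\gb,\qquad T^\xi=T+R_1\big(\Lie_\xi k+\tfrac12\Lie_\xi^2\gb\big),
\]
the first one again strongly in $L^2$. Comparing the coefficients of $t^2$ in $\Scal(\Psi_t^*(\gb+tk))=\Psi_t^*\Scal(\gb+tk)$ gives
\[
R_2(k^\xi)+R_1\big(\Lie_\xi k+\tfrac12\Lie_\xi^2\gb\big)=R_2(k)+\xi(R_1(k)).
\]
This holds for smooth $k$, and by continuity for $k\in H^1$. By \eqref{Eq:Limit},
\begin{equation}\label{Eq:Invariant}
\mathcal S=T^\xi+R_2(k^\xi)\qquad\text{for every }\xi .
\end{equation}

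\emph{Step 3: The sign of $\mathcal S$.} Divide the inequality of Proposition \ref{Prop:Local} by $m$ and pass to the limit. With \eqref{Eq:R2} and \eqref{Eq:Invariant}, we obtain for all $z\in B_2$, $\kappa\geq1$ and $\xi$
\begin{equation}\label{Eq:Window}
\langle\mathcal S,w_z\rangle\ge-C_n\int\Phi^2\big(|\nabla k^\xi|^2+\Lambda|k^\xi|^2\big)-C_n\int|x-z|^2\Phi^2\,d\mu .
\end{equation}
We work with Euclidean components and let $k_\kappa(z)=\int\Phi^2k$ be the Gaussian mollification of $k$. As in the construction of normal coordinates, every $1$-jet of a symmetric tensor at $z$ is the jet of $\Lie_\xi\gb$ for a polynomial vector field $\xi$ of degree two, whose coefficients are bounded by the jet. Take the jet of $-k_\kappa$, and multiply $\xi$ by a fixed cut-off function equal to $1$ on $B_{5/2}$. Then
\[
k^\xi=k-k_\kappa(z)-\nabla k_\kappa(z)(x-z)+\varrho,
\]
where $|\varrho|+|x-z||\nabla\varrho|\le C_n|x-z|^2\big(|k_\kappa(z)|+|\nabla k_\kappa(z)|\big)$. The tensor $k^\xi-\varrho$ has mean zero with respect to $\Phi^2dx$, so \eqref{Eq:Gap} applies to $\Phi(k^\xi-\varrho)$. Thus \eqref{Eq:Window} gives $\langle\mathcal S,w_z\rangle\ge-C_ne_\kappa(z)$, where
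\[
e_\kappa(z)=\int\Phi^2|\nabla k-\nabla k_\kappa(z)|^2+\frac{|k_\kappa(z)|^2+|\nabla k_\kappa(z)|^2}\kappa+\int|x-z|^2\Phi^2\,d\mu .
\]
Integrating over $z\in\R^n$, we find
\[
\int e_\kappa\le\|\nabla k\|_{L^2}^2-\|\nabla k_\kappa\|_{L^2}^2+\kappa^{-1}\big(\|k\|_{H^1}^2+n\mu(\R^n)\big)\longrightarrow0\qquad(\kappa\to\infty).
\]
For $0\le\varphi\in C_c^\infty(B_2)$, the functions $\int\varphi(z)w_z\,dz$ converge locally smoothly to $e^{(n-2)\omega_0}\varphi$. Therefore $\mathcal S\geq0$.

\emph{Step 4: Conclusion.} By \eqref{Eq:Limit} and Corollary \ref{Cor:Linear},
\[
\langle\mathcal S,V\rangle=-E_V(k)\le0.
\]
But $\mathcal S$ is a non-negative measure supported in $\overline{B_{r_3}}$, where $V>0$. Hence $\mathcal S=0$ and $E_V(k)=0$. By Corollary \ref{Cor:Linear}, we can choose $\xi$ such that $\|k^\xi\|_{H^1}$ is as small as we like.

Apply Lemma \ref{Lem:Upper} to the chart changed by $\xi$, with $\delta=2m^2$. Divide by $m$ and pass to the limit, using Lemma \ref{Lem:Cutoff}(ii). As $T^\xi=-R_2(k^\xi)$ by \eqref{Eq:Invariant}, we obtain
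\[
b_n\le\langle T^\xi,u_0^2\rangle+C_n\|k^\xi\|_{L^2}^2\le C_n\|k^\xi\|_{H^1}^2 .
\]
This is impossible for small $\|k^\xi\|_{H^1}$.
\end{proof}

\end{document}
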